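\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\n}{\mathfrak n}
\newcommand{\K}{\mathcal K}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\Gr}{\operatorname{Gr}}

\title{Bow varieties of affine type A: Betti numbers and Lie algebra cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the topology of Cherkis bow varieties of affine type A. For generic parameters and an arbitrary brane diagram we prove that their rational homology is the cohomology of the positive nilpotent subalgebra of $\widehat{\mathfrak{gl}}_n$, with coefficients in an explicit module built from fermionic Fock spaces. The main step is a stratification that splits D3 branes of large multiplicity into strings of multiplicity one. The breaking of a string at a D5 brane gives the Lie bracket, and the emission of a string by an NS5 brane gives the action on the Fock space.
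\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bow varieties were introduced by Cherkis \cite{Ch} to describe unitary instantons on multi-Taub-NUT spaces. They include the Hilbert schemes of points in the plane and all Nakajima quiver varieties of affine type A. For a general bow variety, however, even the Betti numbers have not been known. In this paper we determine them, for every brane diagram, as the cohomology of an explicit finite complex.

\subsection{Betti numbers of bow varieties}
Quiver varieties have no odd cohomology, and their Betti numbers are known, see e.g.\ \cite{Ha}. Gyenge and Rim\'anyi \cite{GR} began the corresponding study for a circular diagram with $n$ D5 branes and $m$ NS5 branes. They computed the Euler characteristic in general. They also showed that Bia\l ynicki-Birula cells cover the variety when the D5 charges satisfy $e_1\le\dots\le e_n\le e_1+m+1$, a condition slightly weaker than being a quiver variety. In general the cells do not cover the variety, and odd cohomology appears. Already for linear diagrams, equivariant localization need not be injective and Kirwan surjectivity fails \cite{Ji}. Hence the torus fixed points do not contain enough information.

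\subsection{Ties, strings, and the Main Theorem}
The fixed points are encoded by \emph{ties}, each connecting a D5 brane with an NS5 brane \cite{RS,GR}. The missing information is carried by \emph{strings}, each connecting two D5 branes.

Unroll the circle, and number the D5 branes by the integers. To a string from $j$ to $k>j$, taken up to shift by $n$, we assign an even variable $x_{jk}$ and an odd variable $\xi_{jk}$. The ties at one NS5 brane form a basis vector $\lambda$ of the fermionic Fock space $F$, on which the matrix units $E_{jk}$ act. Consider the differential
\begin{equation}\label{eq:diff}
\begin{gathered}
\partial x_{jk}=\sum_{j<i<k}(x_{ji}\xi_{ik}-\xi_{ji}x_{ik}),\qquad
\partial\xi_{jk}=-\sum_{j<i<k}\xi_{ji}\xi_{ik},\\
\partial\lambda=\sum_{j<k}\xi_{jk}\,E_{jk}\lambda .
\end{gathered}
\end{equation}
This is the Chevalley--Eilenberg differential of the Lie algebra $\n$ of $n$-periodic strictly upper triangular matrices. It preserves the dimension vector $d$, which records how many strings and ties pass over each D3 brane.

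\medskip
\noindent{\bf Main Theorem.} (Theorem \ref{thm:main} below.) {\em Let $X$ be the bow variety with generic parameters of an arbitrary brane diagram with $n\geq 1$ D5 branes, $m\geq 1$ NS5 branes, and dimension vector $d$. Then}
\[
H_k(X,\Q)\ \cong\bigoplus_{2p+q=\dim_\C X-k}H^q\big(\n;\,S^p\n^*\otimes F^{\otimes m}\big)_d .
\]

For example, let $n=m=1$ and $d=(r,r)$. Then $\n$ is abelian, and its cohomology in the charge zero part of $F$ is spanned by the vacuum. Hence $b_{2r-2p}$ counts the partitions of $r$ into $p$ parts, as it should for the Hilbert scheme.

Next let $n=2$, $m=1$, with dimension $1$ on both sides of the NS5 brane and dimension $r$ on the third D3 brane. The Poincar\'e polynomials are
\begin{equation}\label{eq:example}
1+t^2\quad(r=1),\qquad 1+t^2+t^3\quad(r=2),\qquad 1+t^2+t^3+t^5\quad(r\ge3),
\end{equation}
see Example \ref{ex:U2}. For $r\ge3$ these varieties have no fixed points at all.

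For generic complex parameters we also find the weight filtration: the summand $(p,q)$ is dual to the weight $k+q$ part of $H^k(X)$. In Section \ref{sec:cons} we deduce a product formula for weight polynomials, an action of $\widehat{\mathfrak{sl}}_m$ on homology, and the stable Betti numbers.

\subsection{Our proof}
For linear diagrams a formula of this shape is suggested by the work of Arkhipov, Bezrukavnikov and Ginzburg on the affine Grassmannian \cite{ABG}. Our concern is the circular case, to which that theory does not apply. For quiver varieties only $q=0$ contributes, and the formula is related to the affine $q$-analogs of weight multiplicities studied in \cite{BF,Sl}.

We argue directly. We give the NS5 branes generic positions in $\C$, and stratify $X$ by the number of strings. Each stratum has the rational homology of a torus, and weights force the spectral sequence of the stratification to have a single differential. To compute it we move the strings apart. This reduces the problem to two varieties: that of one string, and that of the ties of one NS5 brane.

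Two of the ideas come from the theory of zastava spaces. Factorization was adapted to bow varieties by Nakajima and Takayama \cite{NT}, and its relation to Chevalley complexes appears in \cite{BG}. Our strata are analogs, in families, of McNamara's decomposition of a unipotent group by Lusztig data \cite{Mc}.

\section{Brane diagrams, bow varieties, Fock spaces}

In this section we fix notation, referring to \cite{NT,Ta} for details. All (co)homology has rational coefficients.

\subsection{Brane diagrams}
A \emph{brane diagram} is a circle with $n\ge1$ D5 branes and $m\ge1$ NS5 branes, and an integer $d_s\ge0$ on each segment (D3 brane) $s$ between them. We lift it to a periodic diagram on the line. There we number the D5 branes from left to right by Latin letters $j\in\Z$, and the NS5 branes by Greek letters $\sigma\in\Z$. Superscripts $-$ and $+$ refer to the segments on the left and right of a 5-brane.

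\subsection{The bow variety}\label{sec:def}
Fix pairwise distinct complex numbers $c_\sigma$, $\sigma\in\Z$, with $c_{\sigma+m}=c_\sigma+\nu$. In particular $\nu\neq0$. A \emph{representation} consists of the following data.
\begin{itemize}
\item For each segment, a space $V_s$ of dimension $d_s$ with an endomorphism $B_s$.
\item For each NS5 brane $\sigma$, maps $D:V^-\to V^+$ and $C:V^+\to V^-$ with $CD=B^--c_\sigma$ and $DC=B^+-c_\sigma$.
\item For each D5 brane, $A:V^-\to V^+$, $a\in V^+$, $b\in(V^-)^*$ with
\begin{equation}\label{eq:triangle}
B^+A-AB^-+ab=0 .
\end{equation}
\end{itemize}
At every D5 brane we require:
\begin{itemize}
\item[(S1)] no nonzero $B^-$-invariant subspace lies in $\ker A\cap\ker b$;
\item[(S2)] no proper $B^+$-invariant subspace contains $\operatorname{Im}A$ and $a$.
\end{itemize}
The data are periodic, except that a shift by one period adds $\nu$ to $B_s$. After changing signs and shifting the $B_s$ by scalars, these are the equations of \cite[\S2.2]{NT} with generic complex parameters $c_{\sigma+1}-c_\sigma$.

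The representations form an affine variety \cite[\S2]{Ta}, and the bow variety $X$ is its quotient by the product of the groups $\mathrm{GL}(V_s)$ over one period. The action is free, as we recall in the proof of Lemma \ref{lem:fact}. Hence $X$ is the set of isomorphism classes of representations. It is a smooth affine symplectic variety of dimension
\begin{equation}\label{eq:dim}
2N=\sum_{\rm D5}(d^-+d^+)-\sum_{\rm NS5}(d^+-d^-)^2,
\end{equation}
where the sums run over one period.

We will use the following fact \cite[\S2.4]{Ta}. If $d^+-d^-$ equals $0$, $1$ or $-1$ and \eqref{eq:triangle} holds, then (S1) and (S2) together are equivalent to the invertibility of, respectively,
\begin{equation}\label{eq:normal}
A,\qquad (A,a):V^-\oplus\C\to V^+,\qquad (A,b):V^-\to V^+\oplus\C .
\end{equation}

A \emph{local model} is the variety defined in the same way, without periodicity, from a line with D5 branes $j\in\Z$, at most one NS5 brane, and a finitely supported dimension vector. Everything below applies to local models as well, with the words ``modulo $\nu$'' and ``up to shift'' omitted.

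\subsection{Stability parameters}\label{sec:rotation}
One often sets the complex parameters to zero and imposes a stability condition $\theta$ instead, as in \cite{GR}. By \cite[\S2]{NT} and \cite{Ta}, the variety with stability parameter $\theta$ and complex parameter $\zeta$ is Cherkis's hyperk\"ahler quotient at level $(\theta,\zeta)\in(\mathbb R\oplus\C)^m$. Rotating the level by an element of $\mathrm{SO}(3)$ does not change the underlying manifold. Therefore, for generic $\theta$, the variety at $(\theta,0)$ is diffeomorphic to the variety at $(0,\theta)$, which is of the kind defined above. Our results on Betti numbers thus hold for both. Statements on weights refer to the variety of Section \ref{sec:def}.

\subsection{The complex of ties and strings}\label{sec:complex}
A \emph{string} is a pair $\beta=(j,k)$ of D5 branes with $j<k$, up to simultaneous shift by $n$. Let $\n$ be the Lie algebra over $\Q$ with basis $e_\beta=\sum_{t\in\Z}E_{j+tn,k+tn}$, and let $\n^*$ be its graded dual.

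A \emph{state} of $\sigma$ is a pair $\lambda=(I,J)$ of finite sets of D5 branes, lying on the left and on the right of $\sigma$ respectively. We think of them as tied to $\sigma$. The \emph{charge} is $|J|-|I|$. The set $(\{j\text{ left of }\sigma\}\setminus I)\cup J$ is a Maya diagram. Thus states form the standard basis of the semi-infinite wedge space $F_\sigma\cong F$, and those of a given charge correspond to Young diagrams. We write $|\lambda|$ for the number of boxes. The operator $E_{j,j+1}$ removes a corner box on the diagonal corresponding to $j$, with coefficient $1$, and gives zero if there is no such box.

The dimension vector of a string or a tie counts how many times it covers each segment of the circle. That of a state is the sum over its ties. On the line, a state is determined by its dimension vector. Let
\[
\K=\Lambda\n^*\otimes S\n^*\otimes F_1\otimes\dots\otimes F_m
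\]
with generators $\xi_\beta$, $x_\beta$ and differential \eqref{eq:diff}. It is the cochain complex of $\n$ with coefficients in $S\n^*\otimes F^{\otimes m}$. Its part $\K_d$ of dimension vector $d$ is finite dimensional. For a monomial we denote by $p$ and $q$ the numbers of $x$ and $\xi$ factors.

\section{Bow varieties and $\C[z]$-modules}

We regard $V_s$ as a module over $R=\C[z]$, with $z$ acting by $B_s$. The maps $C$ and $D$ are $R$-linear, but $A$ is not. We begin by repairing this.

\subsection{D5 branes as extensions}
For a D5 brane let $E=V^-\oplus R$, with $z(v,f)=(B^-v,\,zf+b(v))$. The maps $\pi^\pm:E\to V^\pm$ and $\iota:E\to\C(z)$ given by
\[
\pi^-(v,f)=v,\qquad \pi^+(v,f)=Av-f(B^+)a,\qquad \iota(v,f)=f+b(z-B^-)^{-1}v
\]
are $R$-linear. For $\pi^+$ this is equivalent to \eqref{eq:triangle}. Set $L=\ker\pi^+$, a module of rank one.

\begin{lemma}\label{lem:ext}
For given modules $V^\pm$, solutions $(A,a,b)$ of \eqref{eq:triangle} correspond bijectively to extensions $0\to R\to E\to V^-\to0$ equipped with a homomorphism $\pi^+:E\to V^+$. Condition {\rm(S2)} says that $\pi^+$ is surjective, and {\rm(S1)} says that $L$ is torsion free.
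\end{lemma}

\begin{proof}
Given an extension, the inclusion $R\subset\C(z)$ extends uniquely to $\iota:E\to\C(z)$. The elements whose image vanishes at $\infty$ form a linear complement to $R$, which we identify with $V^-$. This recovers $b$, and then $A=\pi^+|_{V^-}$ and $a=-\pi^+(1)$. The image of $\pi^+$ is the submodule generated by $\operatorname{Im}A$ and $a$. Finally, the eigenvectors of $z$ in $L$ are the pairs $(v,0)$, where $v$ is an eigenvector of $B^-$ with $Av=0=b(v)$.
\end{proof}

In particular, $\iota$ identifies $L$ and its nonzero submodules with fractional ideals. Each of them has a unique \emph{monic} generator, that is, one which is a ratio of monic polynomials.

\subsection{Factorization}
Let $\Delta_1,\dots,\Delta_r\subset\C$ be open discs, each containing at most one $c_\sigma$, such that all translates $\Delta_i+t\nu$, $t\in\Z$, are pairwise disjoint. Let $X(\Delta)\subset X$ be the open set where the eigenvalues of all $B_s$ lie in these translates. For a local model $Y$, let $Y(\Delta_i)$ be the open set where all eigenvalues lie in $\Delta_i$. We need the following form of the factorization property of \cite{NT}.

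\begin{lemma}\label{lem:fact}
The manifold $X(\Delta)$ is the disjoint union of the products
\[
Y^1(\Delta_1)\times\dots\times Y^r(\Delta_r).
\]
Here $Y^i$ is a local model whose NS5 brane, if any, is the one with $c_\sigma\in\Delta_i$. The union is over the dimension vectors whose projections to the circle add up to $d$. After localization at a point of $\Delta_i$, the modules $V_s,E,L$ and the maps $\pi^\pm,\iota$ agree with those of the $i$-th factor.
\end{lemma}

\begin{proof}
Decompose each $V_s$ according to the discs containing the eigenvalues. By periodicity it suffices to keep the summands belonging to $\Delta_1,\dots,\Delta_r$, for all $s$ on the line. Since $\nu\ne0$, only finitely many are nonzero.

The maps $C,D$ are block diagonal. If $c_\sigma\notin\Delta_i$, then the $i$-th block of $D$ is invertible and determines that of $C$, so we use it to erase $\sigma$. At a D5 brane the diagonal blocks of \eqref{eq:triangle} are the equations of the factors. The other blocks are Sylvester equations with disjoint spectra, and they determine the off-diagonal blocks of $A$ uniquely. The module $E$ of the $i$-th factor is a submodule of the full $E$, and the quotient is supported outside $\Delta_i$. This proves the last claim. By Lemma \ref{lem:ext}, (S1) and (S2) hold if and only if they hold in each factor. Both directions of the construction are holomorphic.

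Finally, we check freeness. Every representation decomposes as above for suitable discs, and an automorphism restricts to each factor. In a local model, (S2) shows inductively from the left end that an automorphism is the identity up to the NS5 brane. Condition (S1) shows the same from the right end.
\end{proof}

\subsection{Two local models}\label{sec:models}
Let $Y^{jk}$ be the local model without an NS5 brane and with the dimension vector of the string $(j,k)$. By \eqref{eq:normal} we may normalize $a_j=1$, and $A_i=1$ for $j<i<k$. Let $w_i$ be the value of $B$ on the right of the $i$-th brane. Then $w_i=w_{i-1}-a_ib_i$ for $j<i<k$, and
\begin{equation}\label{eq:string}
Y^{jk}=\{(w_j,\ b_k,\ (a_i,b_i)_{j<i<k})\}=\C\times\C^\times\times\C^{2(k-j-1)}.
\end{equation}

Let $Y^\lambda$ be the local model with one NS5 brane and with the dimension vector of the state $\lambda=(I,J)$. The next lemma is a bow variety version of a result of Krylov and Perunov on minuscule slices \cite{KP}.

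\begin{lemma}\label{lem:affine}
The variety $Y^\lambda$ is an affine space of dimension $2|\lambda|$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:normal}. On the left of $\sigma$ there are unique bases in which the maps $A$ are standard inclusions and the $a_i$, $i\in I$, are the new basis vectors. On the right there are unique bases in which the maps $A$ are standard projections and the $b_j$, $j\in J$, are the forgotten coordinates. The maps $C,D$ and the pairs $(a_i,b_i)$ with $i\notin I\cup J$ can now be chosen freely. The equations determine all other data, starting from $\sigma$ and moving outwards. The dimension follows from \eqref{eq:dim}.
\end{proof}

\section{The stratification by strings}

\subsection{The type of a representation}
Fix a representation and a D5 brane $j$. We define submodules $G^jV_s\subset V_s$ from left to right. They are zero on the left of $j$. Across a D5 brane $k\ge j$ put
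\[
G^jE=(\pi^-)^{-1}(G^jV^-),\qquad G^jV^+=\pi^+(G^jE),
\]
and across an NS5 brane put $G^jV^+=D(G^jV^-)$. Thus $G^jV$ is generated by $a_j,a_{j+1},\dots$.

For $s$ on the right of $j$, let $g_{j,s}\in V_s$ be the image of $a_j$ under the maps $A$ and $D$. It generates $G^jV_s/G^{j+1}V_s$. Let $P_{j,s}$ be the monic annihilator of this quotient. The maps $A,D$ induce $R$-linear surjections between these quotients, so $P_{j,s}$ is replaced by a divisor as $s$ moves to the right. It is eventually $1$, by periodicity and because $\sum_j\deg P_{j,s}\le d_s$. For a string $\beta=(j,k)$ set
\[
Q_{\beta}=P_{j,k^-}/P_{j,k^+},\qquad \ell_\beta=\deg Q_\beta .
\]
At an NS5 brane the relation $CD=z-c_\sigma$ shows that $P_{j,\sigma^-}/P_{j,\sigma^+}$ is $1$ or $z-c_\sigma$. Let $I_\sigma$ be the set of those $j$ for which it is $z-c_\sigma$.

Let $V^\circ=\bigcup_jG^jV$ and $T=V/V^\circ$. At a D5 brane, $T^-\to T^+$ is surjective. Its kernel is a quotient of $L$, hence cyclic. Consider the part of $T$ supported at a point $t\in\C$. It vanishes far to the left, and it does not change across an NS5 brane with $c_\sigma\ne t$. So it can be nonzero only if $t=c_\sigma$ for some $\sigma$, and only on the right of $\sigma$. There it is killed by $z-c_\sigma$, since $DC=z-c_\sigma$. Consequently its dimension drops by at most one at each D5 brane. Let $J_\sigma$ be the set of D5 branes where it drops.

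We call $\tau=\big((\ell_\beta)_\beta,(I_\sigma,J_\sigma)_{\sigma=1}^m\big)$ the \emph{type} of the representation. It is a collection of strings and ties with total dimension vector $d$. Let $X_\tau$ be the set of points of type $\tau$, and let $X_\ell$ be the union of the $X_\tau$ with $\sum_\beta\ell_\beta=\ell$.

\begin{lemma}\label{lem:closed}
The sets $X_0\cup\dots\cup X_\ell$ are Zariski closed. Each $X_\ell$ has a finite filtration by closed subvarieties whose successive differences are topological disjoint unions of sets $X_\tau$.
\end{lemma}

\begin{proof}
The kernel of $D_\sigma$ is supported at $c_\sigma$, so it lies in $V^\circ$ and has dimension $|I_\sigma|$. Therefore
\[
\ell=\sum_{j=1}^n\dim Ra_j-\sum_{\sigma=1}^m\dim\ker D_\sigma ,
\]
which is lower semicontinuous. The functions $\dim G^jV_s$ are lower semicontinuous too, and finitely many of them determine all $\ell_\beta$ and $I_\sigma$. Filter $X_\ell$ by the sum of these. Where the sum is constant, each summand is locally constant. There the $T_s$ are vector bundles on which $z$ has eigenvalues in the discrete set $\{c_\sigma\}$. So the $J_\sigma$ are locally constant as well.
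\end{proof}

\subsection{The rational function of a string}
Let
\[
\Rat_\ell=\{(Q,u):\ Q\text{ monic of degree }\ell,\ u\in(R/Q)^\times\}
\]
be the space of based rational functions $u/Q$ of degree $\ell$. For a type $\tau$ put $\Rat_\tau=\prod_\beta\Rat_{\ell_\beta}$.

Choose a representative $(j,k)$ of each string $\beta$. At the D5 brane $k$ put $L^j=L\cap G^jE$. By the snake lemma
\[
L^j/L^{j+1}=\ker\big(R/P_{j,k^-}\to R/P_{j,k^+}\big)\cong R/Q_\beta ,
\]
with generator $P_{j,k^+}g_{j,k^-}$. Lift this generator to $\rho\in L^j$, and write $Q_\beta\rho$ as $u_\beta$ times the monic generator of $L^{j+1}$. The class of $u_\beta$ in $R/Q_\beta$ does not depend on the lift. It is a unit because $L^j$ is torsion free. Since all ranks are constant on $X_\tau$, we obtain a morphism
\[
\varphi_\tau=(Q_\beta,u_\beta)_\beta:\ X_\tau\to\Rat_\tau .
\]
Call a map \emph{acyclic} if it induces an isomorphism in cohomology over every open subset of the target. This means $R\varphi_*\Q=\Q$, so it is a local condition on the target.

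\begin{proposition}\label{prop:strata}
Let $\tau$ be any collection of $\ell$ strings and of states, with total dimension vector $d$. Then $X_\tau$ is smooth of dimension $N+\ell$, and $\varphi_\tau$ is acyclic.
\end{proposition}

The proof is linear algebra, and we give it in Section \ref{sec:proofstrata}.

\subsection{The cohomology of the strata}
We now assign a cohomology class to each monomial $\omega\in\K_d$. Let $\tau$ be the type with the same states as $\omega$, and with one string $\beta$ for each factor $x_\beta$ or $\xi_\beta$. Thus $\ell=p+q$.

Call a point of $\Rat_\tau$ or $X_\tau$ \emph{generic} if the $\ell$ roots of the $Q_\beta$ and the numbers $c_1,\dots,c_m$ are all distinct modulo $\nu$. By Lemma \ref{lem:fact}, a generic point of $X_\tau$ has a neighborhood
\begin{equation}\label{eq:nbhd}
U=\prod_{\text{strings of }\tau}Y^{jk}(\Delta)\times\prod_{\sigma=1}^mY^{\lambda_\sigma}(\Delta)
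\end{equation}
in $X$, with a separate small disc for each factor. The number of strings is additive over the factors. Each $Y^{jk}$ has at least one string everywhere, and exactly one type with one string. Each $Y^\lambda$ has exactly one type with no strings. Hence the generic locus $X_\tau^{\rm gen}$ is open in $X_\ell$.

Take a generic point of $\Rat_\tau$, and match the roots of each $Q_\beta$ with the factors $x_\beta,\xi_\beta$ of $\omega$. For each root $w$ matched with a $\xi$ factor, rotate the value $u_\beta(w)\in\C^\times$. This gives a $q$-dimensional torus, oriented by the order of the $\xi$ factors. The space of choices is connected, so its class in $H_q(\Rat_\tau^{\rm gen})$ is well defined. It is graded commutative in the factors of $\omega$. Let $[\omega]$ be its image under
\[
H_q(\Rat^{\rm gen}_\tau)\cong H_q(X^{\rm gen}_\tau)\cong H_c^{2N+2\ell-q}(X_\tau^{\rm gen})\longrightarrow H_c^{2N+2p+q}(X_\ell).
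\]

\begin{lemma}\label{lem:basis}
The classes $[\omega]$ with $p+q=\ell$ form a basis of $H_c^*(X_\ell)$. The group $H_c^i(X_\ell)$ is pure, of Tate type and of weight $2(i-N-\ell)$.
\end{lemma}

\begin{proof}
For $r\geq1$ the space $\Rat_r$ has the homology of the braid group on $2r$ strands \cite{CCMM}, and hence the rational homology of a circle \cite{Ar}. The resultant $\prod_{Q(w)=0}u(w)$ is a morphism $\Rat_r\to\C^\times$ of degree one on the circle rotating a single value. So it is a rational homology equivalence.

By Proposition \ref{prop:strata} and Poincar\'e duality, the monomials of type $\tau$ give a basis of $H_c^*(X_\tau)$. The class of $\omega$ is of Tate type, with degree $i=2N+2p+q$ and weight $2N+2p=2(i-N-\ell)$. This relation between degree and weight is the same for all strata of $X_\ell$. Connecting homomorphisms preserve weights \cite{De}, so those of the filtration in Lemma \ref{lem:closed} vanish. The classes $[\omega]$ lift the resulting basis of the associated graded space.
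\end{proof}

\subsection{Proof of Proposition \ref{prop:strata}}\label{sec:proofstrata}
\begin{proof}
We first reduce to local models. Given a point of $\Rat_\tau$, choose small discs around representatives modulo $\nu$ of the roots of the $Q_\beta$ and of the $c_\sigma$. Every eigenvalue of a $B_s$ is congruent to one of these numbers. So Lemma \ref{lem:fact} applies over a neighborhood of the point. The filtration $G$ and the generators of its quotients commute with localization. Hence $Q_\beta$ is the product of its local versions. Moreover, $u_\beta$ restricts to its local versions, up to units that depend only on $\tau$ and the polynomials $Q$. Thus $\varphi_\tau$ is locally isomorphic to a product of the maps $\varphi$ of local models. This isomorphism preserves the circles used to define $[\omega]$.

From now on $X$ is a local model. We write $c,I,J$ for $c_\sigma,I_\sigma,J_\sigma$; if there is no NS5 brane, then $I=J=\emptyset$. We use induction on $\sum d_s$, the case $d=0$ being trivial.

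\smallskip
\noindent\emph{Step 1: $J=\emptyset$.} Here $V=V^\circ$. Let $j$ be the leftmost D5 brane with $d_{j^+}\neq0$, so that $V=G^jV$. Then $V'=G^{j+1}V$ is a representation on which $D$ is surjective. Its type $\tau'$ is obtained by deleting the strings and the tie starting at $j$. The other pairs $(Q_\beta,u_\beta)$ are unchanged. Primes will refer to $V'$. We claim that
\begin{equation}\label{eq:step1}
X_\tau\longrightarrow X'_{\tau'}\times\prod_{k>j}\Rat_{\ell_{jk}}
\end{equation}
is an affine bundle.

Fix a point of the target. It determines $P_s=P_{j,s}$ for all $s$ on the right of $j$. Write $g_s=g_{j,s}$, $Q_k=Q_{jk}$, $u_k=u_{jk}$. Then
\[
V_s=(V'_s\oplus Rg_s)/(P_sg_s-y_s),\qquad y_s\in V'_s .
\]
At a D5 brane $k>j$ put $\tilde g=(g_{k^-},0)$. Then
\[
E_k=(E_k'\oplus R\tilde g)/(P_{k^-}\tilde g-\epsilon_k),\qquad \epsilon_k=(y_{k^-},r_k)\in E'_k .
\]
The vanishing of $\iota(\tilde g)$ at $\infty$ means that
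\begin{equation}\label{eq:degree}
\deg r_k<\deg P_{k^-}.
\end{equation}
By Lemma \ref{lem:ext}, the data $(y_s,r_k)$ determine $V$. Let us find the conditions on them.

The map $\pi^+$ extends from $E'_k$ by $\tilde g\mapsto g_{k^+}$ if and only if $\pi^+\epsilon_k=Q_ky_{k^+}$. It is then surjective. Choose $\tilde y_k\in E'_k$ with $\pi^+\tilde y_k=y_{k^+}$. The module $L_k$ is generated by $L'_k$ and $\rho=P_{k^+}\tilde g-\tilde y_k$, with the single relation $Q_k\rho=\epsilon_k-Q_k\tilde y_k$. Let $\varpi_k$ be the monic generator of $L'_k$. The existence of $\pi^+$ and the prescribed value of $u_k$ are together expressed by
\begin{equation}\label{eq:D5}
\epsilon_k-Q_k\tilde y_k=u_k\varpi_k\qquad\text{in }E'_k/Q_kL'_k .
\end{equation}
The left side does not depend on the choice of $\tilde y_k$. Since $u_k$ is coprime to $Q_k$, equation \eqref{eq:D5} makes $L_k$ torsion free, so (S1) holds.

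If the NS5 brane is on the right of $j$, we must have $Dg^-=g^+$ and $Cg^+=(z-c)g^-$. These maps are well defined if and only if
\begin{equation}\label{eq:NS5}
y^+-Dy^-=0\quad(\text{if }j\notin I),\qquad y^--Cy^+=0\quad(\text{if }j\in I).
\end{equation}
They then satisfy $CD=z-c$ and $DC=z-c$.

So the fiber of \eqref{eq:step1} is the solution set of the linear system \eqref{eq:D5}, \eqref{eq:NS5} in the finite dimensional space of data satisfying \eqref{eq:degree}. We show that the system is solvable for arbitrary right-hand sides.

First ignore \eqref{eq:degree}, and solve from right to left. Given $y_{k^+}$, choose $\epsilon_k$ to satisfy \eqref{eq:D5}; this defines $y_{k^-}$. Equation \eqref{eq:NS5} can be solved for $y^-$ in both cases, since $D$ is surjective on $V'$.

Next, suppose that $h_s\in V'_s$ and $f_k\in E'_k$ satisfy $\pi^\pm f_k=h_{k^\pm}$ and $h_{\sigma^+}=Dh_{\sigma^-}$. The substitution
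\[
y_s\mapsto y_s+P_sh_s,\qquad \epsilon_k\mapsto\epsilon_k+P_{k^-}f_k,\qquad \tilde y_k\mapsto\tilde y_k+P_{k^+}f_k
\]
does not change the left sides of \eqref{eq:D5} and \eqref{eq:NS5}. Choose $h_s,f_k$ from left to right, starting with zero. Given $h_{k^-}$, we may change $f_k$ by any element of $R$. So division with remainder achieves \eqref{eq:degree}.

The linear part of the system is therefore a surjective map of vector bundles, and \eqref{eq:step1} is an affine bundle. Equation \eqref{eq:D5} imposes $d'_{k^+}+\ell_{jk}$ conditions, and $d'_{\sigma^-}-d'_{\sigma^+}=|I'|$. Subtracting conditions from unknowns, the rank is
\[
\sum_{k>j}\deg P_{k^-}-\mathbf 1_{j\in I}\,|I'|-\sum_{k>j}\ell_{jk}.
\]
By \eqref{eq:dim} this equals $(N-N')-(\ell-\ell')$. Both claims follow by induction.

\smallskip
\noindent\emph{Step 2: $J\neq\emptyset$.} Now put $V'=V^\circ$. Its type $\tau'$ is obtained by deleting $J$, and $\varphi_\tau$ factors through $X_\tau\to X'_{\tau'}$.

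For $j\in J$ choose $g_j\in V_{\sigma^+}$ whose image is nonzero in $T_{j^-}$ and zero in $T_{j^+}$. This image generates $\ker(T_{j^-}\to T_{j^+})=L_j/L_j'\cong R/(z-c)$. As before, it defines a unit in $R/(z-c)=\C$, and we scale $g_j$ to make the unit equal to $1$. The remaining freedom is to add to $g_j$ any vector whose image in $T_{j^-}$ vanishes. Hence the space $\widetilde X_\tau$ of points of $X_\tau$ with such a choice $(g_j)_{j\in J}$ is an affine bundle over $X_\tau$, of rank
\[
|J|\,d'_{\sigma^+}+\tbinom{|J|}2 .
\]

Move each $g_j$ to the right by the maps $A$. Put $P_s=z-c$ for $s$ between $\sigma$ and $j$, and $P_s=1$ on the right of $j$. The classes of the vectors with $P_s\ne1$ form a basis of $T_s$. As in Step 1, each $j\in J$ gives data $(y_s,r_k)$ on the right of $\sigma$, subject to \eqref{eq:degree} and \eqref{eq:D5}. Here $Q_j=z-c$, $u_j=1$, and $Q_k=1$ for $k\neq j$. There is one more unknown, $y^-=Cg_j\in V'_{\sigma^-}$. The conditions at the NS5 brane amount to $y^+-Dy^-=0$.

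These systems, for different $j$, are independent, and their solutions reconstruct $V$ together with the $g_j$. Indeed, at a D5 brane $k$ only the vector $g_k$, if $k\in J$, contributes to $L_k/L'_k$, so (S1) holds as before. The argument of Step 1 shows that each system has surjective linear part. Hence $\widetilde X_\tau$ is an affine bundle over $X'_{\tau'}$ as well. Its rank is $\sum_{j\in J}(d'_{\sigma^-}+n_j-1)$, where $n_j$ is the number of D5 branes from $\sigma$ to $j$, including $j$.

It follows that $X_\tau\to X'_{\tau'}$ is smooth and acyclic, of relative dimension
\[
\sum_{j\in J}n_j+|I||J|-\tbinom{|J|+1}2 .
\]
By \eqref{eq:dim} this is $N-N'$, as required.
\end{proof}

\section{The cohomology of bow varieties}

\subsection{The statement}

\begin{theorem}\label{thm:main}
Let $X$ be the bow variety of Section \ref{sec:def} for an arbitrary brane diagram, and let $2N$ be its dimension. Its cohomology is of Hodge--Tate type, and
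\[
\Gr^W_{2N+2p}H_c^{2N+2p+q}(X)\cong H^q\big(\n;\,S^p\n^*\otimes F_1\otimes\dots\otimes F_m\big)_d
\]
for all $p,q\geq0$. These are all the graded pieces of $H_c^*(X)$.
\end{theorem}

The Main Theorem follows by Poincar\'e duality and Section \ref{sec:rotation}.

Consider the spectral sequence of the filtration by $\ell$. Its first page is $\bigoplus_\ell H_c^*(X_\ell)$, which Lemma \ref{lem:basis} identifies with $\K_d$. The $r$-th differential raises the degree by $1$ and $\ell$ by $r$, and it preserves weights. By Lemma \ref{lem:basis} it vanishes unless $r=1$. Denote the first differential by $\delta$. We fix its overall sign so that the connecting map of $\{0\}\subset\C$ sends the class of the point to the positive generator of $H_c^1(\C^\times)\cong H_1(\C^\times)$. The next three lemmas compute $\delta$.

\begin{lemma}\label{lem:leibniz}
The differential $\delta$ is obtained by the graded Leibniz rule from its values on $x_{jk}$ and $\xi_{jk}$ in the local models $Y^{jk}$, and on $\lambda$ in the local models $Y^\lambda$.
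\end{lemma}

\begin{lemma}\label{lem:D5}
In $Y^{jk}$ we have $\delta x_{jk}=\partial x_{jk}$ and $\delta\xi_{jk}=\partial\xi_{jk}$.
\end{lemma}

\begin{lemma}\label{lem:NS5}
After rescaling the states by nonzero rational numbers, we have $\delta\lambda=\partial\lambda$ in every $Y^\lambda$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the three lemmas, the first page is isomorphic to $(\K_d,\partial)$, and we saw that the higher differentials vanish. The part of bidegree $(p,q)$ is of Tate type, with degree $2N+2p+q$ and weight $2N+2p$.
\end{proof}

\subsection{Proofs of Lemmas \ref{lem:leibniz}, \ref{lem:D5} and \ref{lem:NS5}}

\begin{proof}[Proof of Lemma \ref{lem:leibniz}]
Let $\omega$ be a monomial, and let $U\subset X$ be the neighborhood \eqref{eq:nbhd}. The filtration of $U$ is the product filtration. So the first page for $U$ is the tensor product, as a complex, of the first pages for its factors. Extension by zero is a chain map from it to the first page for $X$. A product of generic points of the factors is generic in $X$. Hence this map sends a tensor product of classes of monomials to the class of their product.

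It remains to compare a factor $Y(\Delta)$ with $Y$. Requiring the roots to lie in a disc does not change the homotopy type of $\Rat_\tau$, as one sees by rescaling $z$ about the center. By Proposition \ref{prop:strata} and the five lemma, $H_c^*(Y(\Delta)_\ell)\to H_c^*(Y_\ell)$ is an isomorphism for every $\ell$. It commutes with $\delta$ and respects the classes of monomials.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:D5}]
We use the coordinates \eqref{eq:string}. The string is broken exactly at those $i$ for which $a_i\ne0$. So the one-string stratum $Y_1$ is given by the vanishing of all $a_i$, $j<i<k$, and on it $u_{jk}=b_k$. The two-string locus has one component $\{a_i\in\C^\times\}\times Y_1$ for each $i$.

On the $i$-th component, the element $\rho$ of the string $(j,i)$ is $(1,a_i^{-1})\in E_i$. Hence
\[
\iota(\rho)=\frac1{a_i}+\frac{b_i}{z-w_{i-1}}=\frac1{a_i}\cdot\frac{z-w_i}{z-w_{i-1}}.
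\]
As $Q_{ji}=z-w_{i-1}$ and $L^{j+1}=(z-w_i)R$, we get $u_{ji}=a_i^{-1}$. The string $(i,k)$ is generated by $a_i$, so $u_{ik}=a_ib_k$.

Let $\gamma_1,\gamma_2$ be the classes of the circles rotating $u_{ji}$ and $u_{ik}$. Then the circle rotating $a_i$ is $\gamma_2-\gamma_1$, and the circle rotating $b_k$ is $\gamma_2$. The $i$-th component of $\delta$ is the cross product with the $a_i$ circle. It sends the point class $x_{jk}$ to
\[
\gamma_2-\gamma_1=x_{ji}\xi_{ik}-\xi_{ji}x_{ik},
\]
and it sends $\xi_{jk}$ to $(\gamma_2-\gamma_1)\wedge\gamma_2=-\xi_{ji}\xi_{ik}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:NS5}]
By Lemma \ref{lem:basis} we have $\delta\lambda=\sum_{j<k}\xi_{jk}M_{jk}\lambda$ for some operators $M_{jk}$ on the span of the states. The operator $M_{jk}$ lowers the dimension vector on the line by that of the string $(j,k)$. Apply Lemmas \ref{lem:leibniz} and \ref{lem:D5} to the local model $Y^\lambda$. Then $\delta^2\lambda=0$ says that the $M_{jk}$ satisfy the commutation relations of the matrix units $E_{jk}$. In particular they are generated by the $M_j=M_{j,j+1}$. By dimension vectors, $M_j\lambda$ is a multiple of $E_{j,j+1}\lambda$.

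Suppose that $|\lambda|>0$. By Lemma \ref{lem:affine} we have $H_c^{2|\lambda|}(Y^\lambda)=0$, so the class $\lambda$ does not survive in the spectral sequence. It has $\ell=0$, so it is not a boundary. Hence $\delta\lambda\ne0$, and $M_j\lambda\neq0$ for some $j$. By induction there is an order of removing the boxes of $\lambda$ for which the corresponding product of operators $M_j$ sends $\lambda$ to a nonzero multiple of the empty diagram of the same charge.

Any two orders differ by swaps of consecutive removals of two corners. Two corners lie on distinct nonadjacent diagonals, so their operators commute. Thus all orders give the same multiple, and we rescale $\lambda$ to make it $1$. After this rescaling each $M_j$ removes a box with coefficient $1$. So $M_j=E_{j,j+1}$, and therefore $M_{jk}=E_{jk}$.
\end{proof}

\subsection{Consequences}\label{sec:cons}
By \eqref{eq:dim}, for every monomial of $\K_d$ the number $N$ is the sum of the lengths $k-j$ of its strings and the sizes $|\lambda|$ of its states. Hence $H_*(X)$ is the homology of $\K_d$ with respect to the grading
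\begin{equation}\label{eq:grading}
\deg x_{jk}=2(k-j)-2,\qquad \deg\xi_{jk}=2(k-j)-1,\qquad \deg\lambda=2|\lambda| .
\end{equation}

\begin{example}\label{ex:U2}
Let us verify \eqref{eq:example}. Place the NS5 brane between the D5 branes $0$ and $1$, and write $x=x_{12}$, $\xi=\xi_{12}$. A monomial is a product of $x$'s and $\xi$'s with exactly one of $x_{jk}$, $\xi_{jk}$, $(\{j\},\{k\})$, where $j\in\{-1,0\}$ and $k\in\{1,2\}$. Modulo $\xi$, the differential sends the state $(\{j\},\{k\})$ to $\pm\xi_{jk}$. So the monomials of the last two kinds span an acyclic subcomplex. In the quotient,
\[
\partial x_{02}=-\partial x_{-1,1}=\xi x_{01},\qquad \partial x_{-1,2}=\xi(x_{-1,1}-x_{02}).
\]
The homology has the basis
\[
x^rx_{01},\qquad x^{r-1}(x_{02}+x_{-1,1}),\qquad x^{r-2}\xi x_{02},\qquad x^{r-3}\xi x_{-1,2},
\]
in degrees $0,2,3,5$, where terms with a negative exponent are omitted.
\end{example}

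Let $E(X)=\sum_{i,k}(-1)^i\dim\Gr^W_{2k}H_c^i(X)\,\mathbb L^k$ be the weight polynomial. Write $\mathbf t^\beta$ and $\mathbf t^{[\sigma,j]}$ for the monomials recording the dimension vectors of a string and of a tie. Taking the Euler characteristic of $\K$ gives a formula of Gindikin--Karpelevich type, cf.\ \cite{BFK}.

\begin{corollary}
For a fixed arrangement of 5-branes, the sum over all dimension vectors is
\[
\sum_d\mathbb L^{-N}E(X)\,\mathbf t^d=\prod_\beta\frac{1-\mathbf t^\beta}{1-\mathbb L\,\mathbf t^\beta}\ \prod_{\sigma=1}^m\prod_{j\in\Z}\big(1+\mathbf t^{[\sigma,j]}\big).
\]
\end{corollary}

At $\mathbb L=1$ only the ties remain, in agreement with the fixed point count of \cite{GR}.

Nakajima \cite{Na} constructed an action of $\widehat{\mathfrak{sl}}_m$ on the homology of quiver varieties. Our description gives an algebraic counterpart for all bow varieties.

\begin{corollary}
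Let $m\ge2$. Fix the arrangement of 5-branes and the differences $d^+-d^-$ at the D5 branes. The direct sum of $\Gr^WH_*(X)$ over all such $d$ is an integrable $\widehat{\mathfrak{sl}}_m$-module of level $n$. The action preserves $p$ and $q$.
\end{corollary}

\begin{proof}
The space $F^{\otimes m}$ is the semi-infinite wedge space of $(\Q^n\otimes\Q^m)[t^{\pm1}]$. By \cite{Fr} it carries an integrable level $n$ action of $\widehat{\mathfrak{sl}}_m$ that commutes with $\n$ and with the diagonal matrices of $\mathfrak{gl}_n$. The weights of the latter record the differences $d^+-d^-$ at the D5 branes. So the action passes to the cohomology in Theorem \ref{thm:main}.
\end{proof}

Finally, in low degrees the Betti numbers depend only on $m$.

\begin{corollary}
Assume that $d^-=d^+$ at every NS5 brane. For $k<\min_sd_s$, the Betti number $b_k(X)$ is the coefficient of $t^k$ in $\prod_{h\ge1}(1-t^{2h})^{-m}$.
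\end{corollary}

\begin{proof}
All states have charge zero. Let $v_i$ be the dimension between the D5 branes $i$ and $i+1$. Multiplication by the degree zero cycle $x_{i,i+1}$ is an injective chain map that raises $v_i$ by one. Its cokernel is spanned by the monomials not divisible by $x_{i,i+1}$. By \eqref{eq:grading} these have degree at least $v_i+1$. So the map is an isomorphism on $H_k$ for $k<v_i$. We may therefore pass to the limit, which is the charge zero part of $\K$ with all $x_{i,i+1}$ set equal to $1$.

Restriction to the $1$-periodic matrices maps this complex to the corresponding complex for $n=1$. Filter both by the number of $x$ and $\xi$ factors. The associated graded differential is
\[
x_{j,j+h+1}\mapsto\xi_{j+1,j+h+1}-\xi_{j,j+h}\qquad(h\ge1).
\]
For each $h$ this is the cyclic shift minus the identity on $\Q^n$. Restriction takes the sum of the coordinates, and so it is an isomorphism on the kernel and on the cokernel. Hence restriction is a quasi-isomorphism.

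For $n=1$ the Lie algebra is abelian. Under the boson-fermion correspondence the charge zero part of $F_\sigma$ is $\Q[p_{\sigma,1},p_{\sigma,2},\dots]$ with $\deg p_{\sigma,h}=2h$. The string of length $h$ acts by $h\sum_\sigma\partial/\partial p_{\sigma,h}$. By the Poincar\'e lemma the homology is a polynomial ring on the $x_{0,h+1}$ and on the differences $p_{\sigma,h}-p_{m,h}$, $\sigma<m$. This gives $m$ generators in each degree $2h$, $h\ge1$.
\end{proof}

\end{document}
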